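\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Succ}{Succ}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\pow}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\restr}{\restriction}
\newcommand{\concat}{\mathbin{{}^\frown}}
\newcommand{\Z}{\mathrm Z}

\begin{document}
\title[The failure of degree determinacy]
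      {Degree determinacy fails at every uncountable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that, for every uncountable cardinal $\lambda$, some set of
Zermelo degrees in $L(\pow(\lambda))$ neither contains a cone nor is disjoint
from one. This proves a conjecture of Shi. We also show that, relative to
measurable cardinals, it is consistent that all sufficiently large degrees at
$\aleph_\omega$ have minimal covers both inside and outside one such set.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\lambda$ be an uncountable cardinal and fix a parameter
$w\subseteq\lambda$. Let $\Z$ be Zermelo set theory, with full Separation.
For $x\subseteq\lambda$, let $\alpha_x$ be the least $\alpha>\lambda$ such that
$L_\alpha[w,x]\models\Z$, and set $M[x]=L_{\alpha_x}[w,x]$. Write $x\leq y$ if
$M[x]\subseteq M[y]$, and $x\equiv y$ if $M[x]=M[y]$. The $\equiv$-classes are
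the \emph{Zermelo degrees} at $\lambda$. When $|H(\lambda)|=\lambda$ one usually
lets $w$ code a well-ordering of $H(\lambda)$, but our results hold for any $w$.

A \emph{cone} is a set of the form $\{x:x\geq y\}$, and a set of degrees is
\emph{cofinal} if it meets every cone. \emph{Degree determinacy at $\lambda$}
says that every set of degrees in $L(\pow(\lambda))$ contains a cone or is
disjoint from a cone. We call $x$ a \emph{minimal cover} of $y$ if $y<x$ and no
degree lies strictly between them.

Martin \cite{Martin} showed that the corresponding statement for Turing degrees
follows from determinacy. Since $L(V_{\lambda+1})$ under the axiom $I_0$
resembles $L(\mathbb R)$ under determinacy, one might expect degree determinacy
to hold there. Shi \cite{Shi} showed that it fails under $I_0$ together with an
additional hypothesis on the critical point. He conjectured that ZFC refutes it
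at every uncountable cardinal. It also fails at singular strong limit cardinals
of uncountable cofinality, where $L(\pow(\lambda))$ satisfies choice by a theorem
of Shelah \cite{Shelah}. See \cite{Shi} for further evidence, concerning regular
cardinals and canonical inner models. To our knowledge the conjecture has
remained open, in particular for strong limit cardinals of countable cofinality.
Our main result proves it in full.

\begin{theorem}\label{thm:main}
Assume $\lambda$ is an uncountable cardinal. Then there are two disjoint cofinal
sets of Zermelo degrees at $\lambda$ which are definable over $H(\lambda^+)$ with
parameters. In particular, degree determinacy at $\lambda$ fails.
\end{theorem}

No assumption on cardinal arithmetic or large cardinals is made.

A related construction appears in the work of Gitik and Golshani \cite{GG}, which brings the
minimal Prikry-type extensions of Koepke, R\"asch and Schlicht \cite{KRS} and of
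Yang \cite{Yang} down to $\aleph_\omega$. They choose the points of a cofinal
branch in pairwise disjoint positive sets, in such a way that every new subset
of $\aleph_\omega$ recovers the branch. The branch is thus attached to the model
rather than to one of its generators. We likewise attach to each degree a cofinal
sequence which all its members recover, up to a bounded error. It is read off
from definable hulls, like the characteristic functions of pcf theory
\cite{ShelahCA}.

For regular $\lambda$ we steer the successor points of this sequence into any
prescribed stationary set of ordinals of countable cofinality. The necessary
information is coded between the steps of a generic construction, as in
Friedberg's jump inversion \cite{Friedberg}. For singular $\lambda$, suitable
generics need not exist, and we use no forcing. Instead we extract from the
hulls a single ordinal below $\cf(\lambda)^+$, and show that it is unbounded on
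every cone.

We then show that, when the ideals of \cite{GG} exist, the steering can be
carried out at $\aleph_\omega$ by their forcing. This gives a stronger conclusion.

\begin{theorem}\label{thm:main2}
Assume GCH holds and $\langle\kappa_n:n<\omega\rangle$ is an increasing sequence
of measurable cardinals, where $\kappa_{n+1}$ has at least $\kappa_n$ normal
measures. Then in a generic extension there is a set
$\cA\in L(\pow(\aleph_\omega))$ of Zermelo degrees at $\aleph_\omega$ such that,
for all $y$ in some cone:
\begin{enumerate}
\item $y$ has a minimal cover in $\cA$;
\item $y$ has a minimal cover outside $\cA$.
\end{enumerate}
\end{theorem}

Minimal covers at a limit of measurable cardinals were constructed by Yang
\cite{Yang}.

\section{Splitting the Zermelo degrees in ZFC}

This section is devoted to Theorem~\ref{thm:main}. We first introduce the hulls
attached to a degree, and then treat regular and singular cardinals separately.

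\subsection{Zermelo degrees and their basic properties}

Call $\alpha>\lambda$ a \emph{$\Z$-ordinal for $x$} if $L_\alpha[w,x]\models\Z$.
Collapsing elementary submodels of $L_{\lambda^{+\omega}}[w,x]$ shows that these
ordinals are unbounded in $\lambda^+$. Let
$\langle\alpha^\xi_x:\xi<\lambda^+\rangle$ list those below $\lambda^+$ in
increasing order, so that $\alpha^0_x=\alpha_x$. Set
$x\oplus y=\{2\xi:\xi\in x\}\cup\{2\xi+1:\xi\in y\}$. When we choose the least
element of a subset of $L[w,x]$, we refer to the canonical well-ordering.

We recall some standard facts.

\begin{lemma}\label{lem:standard}
Assume $\alpha$ is a $\Z$-ordinal for $y$, and let $M=L_\alpha[w,y]$.
\begin{enumerate}
\item $M$ is the union of a chain of transitive models of $\mathrm{ZFC}^-$ which
belong to $M$. In particular, $M$ contains the transitive collapse of each of its
well-founded extensional relations.
\item If $x\in M\cap\pow(\lambda)$, then $L_\alpha[w,x]$ is a model of $\Z$, is
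contained in $M$, and is definable in $M$ from $w$ and $x$.
\item If $\Q\in M$ and $G$ is $\Q$-generic over $M$, then the forcing theorem
holds and $M[G]\models\Z$. If moreover $c\in M[G]\cap\pow(\lambda)$, and $G$ is
$\Delta_0$-definable from $c$ and members of $M$, then
$M[G]=L_\alpha[w,y\oplus c]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By the Power Set axiom, $M$ has no largest cardinal. If $\gamma>\lambda$ is
a successor cardinal of $M$, then by condensation $L_\gamma[w,y]=H(\gamma)^M$,
and this is a model of $\mathrm{ZFC}^-$.

(2). The models in (1) compute the hierarchy of $L[w,x]$ correctly. This gives
the inclusion and the definability. Since $L_\alpha[w,x]$ has no largest
cardinal, it satisfies Power Set by condensation. For Separation, let
$\lambda<\beta<\alpha$, and let $A\subseteq L_\beta[w,x]$ be $\Sigma_k$-definable
over $L_\alpha[w,x]$ from parameters in $L_\beta[w,x]$, where $k\geq1$. By
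Separation in $M$, the $\Sigma_k$ Skolem hull of $L_\beta[w,x]$ in
$L_\alpha[w,x]$ has an isomorphic copy in $M$. By (1), its collapse is
$L_{\bar\alpha}[w,x]$ for some $\bar\alpha<\alpha$. Hence
$A\in L_{\bar\alpha+1}[w,x]\subseteq L_\alpha[w,x]$.

(3). The forcing relation for atomic formulas is computed in the models in (1),
and the usual induction on formulas gives the forcing theorem. Separation and
Power Set in $M[G]$ follow, using names contained in
$\operatorname{dom}(\tau)\times\Q$ for the subsets of $\tau[G]$. Finally,
$H(\gamma)^M[G]=L_\gamma[w,y\oplus c]$ for all large $\gamma$ as in (1).
\end{proof}

By clause (2), $x\leq y$ iff $x\in M[y]$. By clauses (2) and (3), if $G$ and $c$
are as in (3) for $M=M[y]$, then $M[y\oplus c]=M[y][G]$, and $M[y]$ is definable
in this model from $w$ and $y$. Since $\lambda$ many subsets of $\lambda$ can be
coded by a single one, we also have the following.

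\begin{corollary}\label{cor:directed}
The intersection of at most $\lambda$ many cones contains a cone.
\end{corollary}

\begin{definition}\label{def:hull}
Assume $N$ is a transitive set and $\lambda,w,x\in N$.
\begin{enumerate}
\item For $\nu\leq\lambda$, let $K^N_\nu(x)$ be the set of elements of $N$ which
are definable in $(N,\in)$ from $\lambda,w,x$ and ordinals below $\nu$.
\item We say $x$ \emph{generates} $N$ if $K^N_\lambda(x)=N$.
\item We write $K_\nu(x)$ for $K_\nu^{M[x]}(x)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tail}
Assume both $x$ and $y$ generate $N$. Then $K^N_\nu(x)=K^N_\nu(y)$ for all
sufficiently large $\nu<\lambda$.
\end{lemma}
\begin{proof}
It suffices to take $\nu$ so large that $y\in K^N_\nu(x)$ and $x\in K^N_\nu(y)$.
\end{proof}

\begin{lemma}\label{lem:generates}
Assume $x\subseteq\lambda$ and $\xi<\lambda$.
\begin{enumerate}
\item $x$ generates $L_{\alpha^\xi_x}[w,x]$. In particular, $x$ generates $M[x]$.
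\item There is $y\geq x$ in $L_{\alpha^{\xi+1}_x}[w,x]$ such that
$\alpha_y>\alpha^\xi_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $N=L_{\alpha^\xi_x}[w,x]$ and $K=K^N_\lambda(x)$. As $N$ has a
well-ordering definable from $w$ and $x$, we have $K\prec N$. The transitive
collapse of $K$ has the form $L_\beta[w,x]$, where $\beta\leq\alpha^\xi_x$. It
satisfies $\Z$ and is generated by $x$. For $\zeta<\xi$, the ordinal
$\alpha^\zeta_x$ is definable in $N$ from $\zeta,\lambda,w,x$. So it lies in $K$,
and it collapses to a $\Z$-ordinal for $x$. Thus the $\Z$-ordinals for $x$ below
$\beta$ have order type at least $\xi$, and so $\beta=\alpha^\xi_x$.

(2). The model $L_{\alpha^{\xi+1}_x}[w,x]$ contains $N$ and its satisfaction
relation. By (1), it contains a set $z\subseteq\lambda$ coding a well-ordering of
type $\alpha^\xi_x$. Let $y=x\oplus z$. Then $\alpha^\xi_x\in M[y]$ by
Lemma~\ref{lem:standard}(1).
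\end{proof}

\subsection{Regular cardinals}

Throughout this subsection, $\lambda$ is regular.

\begin{definition}
For $x\subseteq\lambda$, set
\[
 C_x=\{\delta<\lambda:K_\delta(x)\cap\lambda=\delta\}.
\]
For $S\subseteq\lambda$, let $\cA_S$ be the set of all $x\subseteq\lambda$ such
that $\min(C_x\setminus(\nu+1))\in S$ for all sufficiently large $\nu<\lambda$.
\end{definition}

The set $C_x$ is a club in $\lambda$. If $x\equiv y$, then $C_x$ and $C_y$ agree
above some point, by Lemmas~\ref{lem:tail} and~\ref{lem:generates}(1). Hence
$\cA_S$ is a union of degrees. Disjoint sets $S$ give disjoint sets $\cA_S$.

\begin{theorem}\label{thm:regular}
Assume $S\subseteq\lambda$ is stationary and consists of ordinals of cofinality
$\omega$. Then $\cA_S$ is cofinal.
\end{theorem}
\begin{proof}
Let $y\subseteq\lambda$. We look for $x\geq y$ in $\cA_S$. Increasing $y$, we may
assume that $L[w,y]$ contains $S$ and a cofinal $\omega$-sequence in each member
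of $S$. The construction takes place in $L[w,y]$.

Let $\Cc=({}^{<\lambda}2)^{L[w,y]}$, ordered by extension. As $\lambda$ is
regular and uncountable, condensation gives $\Cc\subseteq L_\lambda[w,y]$. So
$\Cc=({}^{<\lambda}2)^{M[y]}$.

Let $\langle\varphi_k:k<\omega\rangle$ list the formulas of set theory. For
$\sigma\in\Cc$ and $k<\omega$, consider the dense open subsets of $\Cc$ in $M[y]$
which are defined in $M[y]$ by one of $\varphi_0,\dots,\varphi_k$, from
$\lambda,w,y$ and ordinals below $\lh(\sigma)$. There are fewer than $\lambda$ of
them, and $\Cc$ is ${<}\lambda$-closed in $L[w,y]$. Let $e_k(\sigma)$ be the least
extension of $\sigma$ which lies in all of them. For each fixed $k$, the function
$e_k$ is definable in $M[y]$ from $\lambda,w,y$.

Given $\sigma\in\Cc$, we define an extension $\sigma^*$ as follows. Choose
$\delta\in S\cap C_y$ such that $\sigma\in K_\delta(y)$, and an increasing
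sequence $\langle\eta_k:k<\omega\rangle$ cofinal in $\delta$. Set
\[
 \sigma_0=\sigma,\qquad
 \tau_k=\sigma_k\concat 0^{\eta_k}\concat\langle1\rangle,\qquad
 \sigma_{k+1}=e_k(\tau_k),\qquad
 \sigma^*=\bigcup_{k<\omega}\sigma_k,
\]
where $0^\eta$ is the sequence of $\eta$ zeros. By induction, $\sigma_k$ and
$\tau_k$ belong to $K_\delta(y)$, so their lengths are below $\delta$. Since
$\lh(\tau_k)>\eta_k$, we have $\lh(\sigma^*)=\delta$, and
\begin{enumerate}
\item[$(*)$] every dense open subset of $\Cc$ in $K_\delta(y)$ contains some
$\sigma_k$.
\end{enumerate}

Now define $\langle c_\xi:\xi<\lambda\rangle$ by $c_0=\emptyset$ and
$c_{\xi+1}=c_\xi^*$, taking unions at limit stages. Let $\nu_\xi=\lh(c_\xi)$ and
$c=\bigcup_{\xi<\lambda}c_\xi$, and regard $c$ also as a subset of $\lambda$. By
$(*)$ and Lemma~\ref{lem:generates}(1), $c$ is $\Cc$-generic over $M[y]$. Set
$x=y\oplus c$, so that $M[x]=M[y][c]$.

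In the next two claims, fix $\xi<\lambda$, let $\delta=\nu_{\xi+1}$, and let
$\sigma_k,\tau_k$ be the sequences used to define $c_\xi^*$.

\begin{claim}\label{claim:upper}
$\delta\in C_x$.
\end{claim}
\begin{proof}
Suppose $\beta<\lambda$ is defined in $M[x]$ by a formula $\varphi$, from
$\lambda,w,x$ and ordinals below $\delta$. Consider the least ordinal below
$\lambda$ which satisfies $\varphi$ in the generic extension with these
parameters, taken to be $0$ if there is none. Here $x$ is represented by its
canonical name. The conditions deciding this ordinal form a dense open set in
$K_\delta(y)$. By $(*)$, some $\sigma_k$ decides it, and the value is $\beta$. As
$\sigma_k\in K_\delta(y)$, we get $\beta\in K_\delta(y)\cap\lambda=\delta$.
\end{proof}

\begin{claim}\label{claim:lower}
$C_x\cap(\nu_\xi,\delta)=\emptyset$.
\end{claim}
\begin{proof}
Let $\delta'>\nu_\xi$ be in $C_x$. Then $K_{\delta'}(x)$ contains $y$, $c$ and
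$\sigma_0=c\restr\nu_\xi$. Suppose it contains $\sigma_k$. Then it contains
$\tau_k$, which is the shortest initial segment of $c$ that properly extends
$\sigma_k$ and ends with $1$. Since $M[y]$ is definable in $M[x]$ from $w$ and
$y$, it also contains $\sigma_{k+1}=e_k(\tau_k)$. Thus $\lh(\sigma_k)<\delta'$
for all $k$, and so $\delta\leq\delta'$.
\end{proof}

Every $\nu<\lambda$ lies in some interval $[\nu_\xi,\nu_{\xi+1})$. By the two
claims, $\min(C_x\setminus(\nu+1))=\nu_{\xi+1}\in S$. Hence $x\in\cA_S$.
\end{proof}

\subsection{Singular cardinals}

Throughout this subsection, $\lambda$ is singular. Let $\mu=\cf(\lambda)$ and
$\theta=\mu^+$, so that $\theta<\lambda$. We fix:
\begin{itemize}
\item an increasing sequence $\langle\kappa_i:i<\mu\rangle$ of cardinals, cofinal
in $\lambda$, with $\kappa_0\geq\theta$;
\item for each $\rho<\lambda$ of cofinality $\theta$, an increasing cofinal
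function $g_\rho:\theta\to\rho$.
\end{itemize}
These objects are coded by one subset of $\lambda$. For $x\subseteq\lambda$, set
\[
 \beta_x=\sup_{\xi<\theta}\alpha^\xi_x
 \qquad\text{and}\qquad
 N[x]=L_{\beta_x}[w,x].
\]

\begin{lemma}\label{lem:coarse}
Assume $x\subseteq\lambda$.
\begin{enumerate}
\item $x$ generates $N[x]$, and $K^{N[x]}_\theta(x)\cap\beta_x$ is cofinal in
$\beta_x$.
\item If $y\geq x$ and $y\in N[x]$, then $N[y]=N[x]$.
\item For every $\gamma<\beta_x$ there is $y\geq x$ in $N[x]$ with
$\alpha_y>\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi<\theta$, both $\alpha^\xi_x$ and $L_{\alpha^\xi_x}[w,x]$ are definable
in $N[x]$ from $\xi,\lambda,w,x$. So clauses (1) and (3) follow from
Lemma~\ref{lem:generates}.

For (2), let $\alpha$ be a $\Z$-ordinal for $y$. Then
$x\in M[y]\subseteq L_\alpha[w,y]$. By Lemma~\ref{lem:standard}(2), $\alpha$ is a
$\Z$-ordinal for $x$ and $L_\alpha[w,x]\subseteq L_\alpha[w,y]$. Conversely, let
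$\alpha$ be a $\Z$-ordinal for $x$ with $y\in L_\alpha[w,x]$. By the same lemma,
$\alpha$ is a $\Z$-ordinal for $y$ and $L_\alpha[w,y]\subseteq L_\alpha[w,x]$.

Thus the $\Z$-ordinals for $y$ below $\beta_x$ form a subset of
$\{\alpha^\xi_x:\xi<\theta\}$ which contains a final segment. This subset has
order type $\theta$. Hence $\beta_y=\beta_x$ and $N[y]=N[x]$.
\end{proof}

For $i<\mu$ and $\gamma\leq\beta_x$, set
\[
 o^x_i(\gamma)=\otp\bigl(K^{N[x]}_{\kappa_i}(x)\cap\gamma\bigr)
 \qquad\text{and}\qquad
 \rho^x_i=o^x_i(\beta_x).
\]
Then $\rho^x_i<\kappa_i^+<\lambda$. By Lemma~\ref{lem:coarse}(1), $\rho^x_i$ has
cofinality $\theta$, and $o^x_i$ is a weakly increasing map of $\beta_x$ onto
$\rho^x_i$.

\begin{definition}
For $x\subseteq\lambda$ and $i<\mu$, let $r_i(x)$ be the least $\zeta<\theta$
such that $o^x_i(\alpha_x)<g_{\rho^x_i}(\zeta)$. Set
\[
 r(x)=\min_{j<\mu}\ \sup_{j\leq i<\mu}r_i(x).
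\]
\end{definition}

Since $\theta$ is regular and larger than $\mu$, we have $r(x)<\theta$.

\begin{lemma}\label{lem:rank}
Assume $x\subseteq\lambda$.
\begin{enumerate}
\item If $y\equiv x$, then $r(y)=r(x)$.
\item For every $\zeta<\theta$ there is $y\geq x$ such that $r(y)>\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $y\geq x$ and $y\in N[x]$. By Lemma~\ref{lem:coarse}, both $x$ and $y$
generate $N[x]=N[y]$. So Lemma~\ref{lem:tail} gives
\[
 o^y_i=o^x_i\quad\text{and}\quad\rho^y_i=\rho^x_i
 \qquad\text{for all sufficiently large }i<\mu. \tag{$\dagger$}
\]

(1). If $y\equiv x$, then $(\dagger)$ applies and $\alpha_y=\alpha_x$. So
$r_i(y)=r_i(x)$ for all large $i$, and hence $r(y)=r(x)$.

(2). For each $i<\mu$, choose $\gamma_i<\beta_x$ with
$o^x_i(\gamma_i)\geq g_{\rho^x_i}(\zeta)$. Since $\cf(\beta_x)=\theta>\mu$, the
ordinal $\gamma=\sup_{i<\mu}\gamma_i$ is below $\beta_x$. By
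Lemma~\ref{lem:coarse}(3), there is $y\geq x$ in $N[x]$ with $\alpha_y>\gamma$.
By $(\dagger)$, for all large $i$,
\[
 o^y_i(\alpha_y)=o^x_i(\alpha_y)\geq o^x_i(\gamma_i)
 \geq g_{\rho^x_i}(\zeta)=g_{\rho^y_i}(\zeta).
\]
Thus $r_i(y)>\zeta$ for all large $i$, and so $r(y)>\zeta$.
\end{proof}

\begin{theorem}\label{thm:singular}
For unboundedly many $\zeta<\theta$, the set
$\cA_\zeta=\{x\subseteq\lambda:r(x)=\zeta\}$ is a cofinal set of degrees.
\end{theorem}
\begin{proof}
Each $\cA_\zeta$ is a union of degrees by Lemma~\ref{lem:rank}(1). If it is not
cofinal, then it is disjoint from a cone. By Corollary~\ref{cor:directed}, a
single cone is disjoint from all the sets $\cA_\zeta$ which are not cofinal. By
Lemma~\ref{lem:rank}(2), the values of $r$ on this cone are unbounded in $\theta$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda$ is regular, choose disjoint stationary sets $S_0,S_1\subseteq\lambda$
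of ordinals of cofinality $\omega$. By Theorem~\ref{thm:regular}, $\cA_{S_0}$ and
$\cA_{S_1}$ are disjoint cofinal sets of degrees. If $\lambda$ is singular, take
two of the cofinal sets given by Theorem~\ref{thm:singular}.

The models $M[x]$ and $N[x]$ belong to $H(\lambda^+)$, and are uniformly
definable there from $\lambda,w,x$. So our sets are definable over $H(\lambda^+)$,
using as further parameters $S_0,S_1$ in the first case, and the sequences of the
$\kappa_i$ and the $g_\rho$ in the second. As
$H(\lambda^+)\in L(\pow(\lambda))$, both sets belong to $L(\pow(\lambda))$. Each
of them meets every cone, and so neither contains a cone.
\end{proof}

\section{Splitting the degrees at \texorpdfstring{$\aleph_\omega$}{aleph omega}
using minimal covers}

We now turn to Theorem~\ref{thm:main2}. The argument follows that of
Theorem~\ref{thm:regular}, with the ideal-tree forcing of \cite{GG} in place of
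$\Cc$.

\subsection{The ideal-tree forcing}

We work in the generic extension given by \cite[Theorem 1.8]{GG}. There
$\lambda=\aleph_\omega$ is a strong limit and $\kappa_n=\aleph_{2n+2}$. There is a
tree $\cT$ of finite sequences, and for each $t\in\cT$ of length $n$ a normal
ideal $I(t)$ on $\kappa_n$, such that:
\begin{itemize}
\item $\Succ_\cT(t)$ belongs to the dual filter of $I(t)$, and distinct nodes have
disjoint sets of successors;
\item $(I(t)^+,\subseteq)$ is $\aleph_{2n+1}$-strategically closed.
\end{itemize}
In particular, suppose two players alternately choose a decreasing
$\omega$-sequence of $I(t)$-positive sets. Then the second player has a strategy
which makes the intersection positive.

A condition in $\Pp$ is a subtree $p$ of $\cT$ with a stem, such that
$\Succ_p(t)\in I(t)^+$ for every $t\in p$ extending the stem. The order is
inclusion, and $q\leq^*p$ means that $q\subseteq p$ and the stems are equal. Let
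$p[t]$ be the set of nodes of $p$ comparable with $t$, and $\Lev_n(p)$ the set of
nodes of length $n$. Let $\Pp_0$ be the set of conditions with empty stem.

We use only the following facts, which are Lemmas 1.14 and 1.17 and Theorem 1.30
of \cite{GG}. The last one is stated in the form given by its proof.

\begin{lemma}[Gitik--Golshani]\label{lem:GG}
Assume $p\in\Pp$ has a stem of length $m$.
\begin{enumerate}
\item If $D\subseteq\Pp$ is dense open, then for some $q\leq^*p$ and
$\ell\geq m$, we have $q[u]\in D$ for all $u\in\Lev_\ell(q)$.
\item The order $\leq^*$ below $p$ is $\aleph_{2m+1}$-strategically closed.
\item If $z$ is a new subset of $\lambda$ in a $\Pp$-generic extension, then the
generic branch is obtained from $z$ and a set in the ground model by an absolute
recursion of length $\omega$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:dense}
Assume $n<\omega$. For $\xi<\kappa_n$, let $D_\xi\subseteq\Pp$ be dense open and
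let $\dot\beta_\xi$ be a name for an ordinal below $\kappa_n^+$. Let $E$ be the
set of all $p\in\Pp_0$ such that, for all $\xi<\kappa_n$ and $t\in\Lev_{n+1}(p)$:
\begin{enumerate}
\item there is $\ell>n$ such that $p[u]\in D_\xi$ for all $u\in\Lev_\ell(p[t])$;
\item $p[t]$ decides $\dot\beta_\xi$.
\end{enumerate}
Then $E$ is dense open in $\Pp_0$.
\end{lemma}
\begin{proof}
The set $E$ is clearly open. Let $p\in\Pp_0$ and $t\in\Lev_{n+1}(p)$. For a single
$\xi$, requirement (1) holds on a $\leq^*$-dense open set below $p[t]$, by
Lemma~\ref{lem:GG}(1). The same is true of (2). Indeed, first arrange that all
nodes at some level $\ell$ decide $\dot\beta_\xi$. Then shrink the successor sets
at the levels $\ell-1,\dots,n+1$ in turn, so that the value becomes constant. This
is possible because the ideals at these levels are $\kappa_{n+1}$-complete and
$\kappa_n^+<\kappa_{n+1}$.

By Lemma~\ref{lem:GG}(2), some $q_t\leq^*p[t]$ meets the requirements for all
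$\xi<\kappa_n$. The union of the trees $q_t$ is a member of $E$ contained in $p$.
\end{proof}

Fix $b\subseteq\lambda$ coding $H(\lambda)$ and $\langle I(t):t\in\cT\rangle$. If
$y\geq b$, then these objects belong to $M[y]$. The ideals have the stated
properties in $M[y]$, since all relevant plays and strategies lie in $H(\lambda)$.
The proofs of the two lemmas above take place in $H(\lambda^{+3})$, so by
Lemma~\ref{lem:standard}(1) they apply in $M[y]$ to $\Pp^{M[y]}$.

\subsection{Minimal covers with prescribed hulls}

For $x\subseteq\lambda$ and $n<\omega$, set
\[
 \delta_n(x)=\sup\bigl(K_{\kappa_n}(x)\cap\kappa_n^+\bigr).
\]
By Lemmas~\ref{lem:tail} and~\ref{lem:generates}(1), the degree of $x$ determines
this sequence up to finitely many values. We need the following theorem from
\cite{FM}.

\begin{lemma}[Foreman--Magidor]\label{lem:FM}
Assume that, for $n<\omega$, $S_n\subseteq\kappa_n^+$ is a stationary set of
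ordinals of cofinality $\omega$. Then every structure in a countable language whose
universe includes $\lambda$ has a countable elementary substructure $N$ with
$\sup(N\cap\kappa_n^+)\in S_n$ for all $n$.
\end{lemma}

\begin{theorem}\label{thm:cover}
Assume $\langle S_n:n<\omega\rangle$ is as in Lemma~\ref{lem:FM} and $y\geq b$.
Then $y$ has a minimal cover $x$ such that $\delta_n(x)\in S_n$ for all
sufficiently large $n$.
\end{theorem}
\begin{proof}
In this proof $\Pp$ and $\Pp_0$ are computed in $M[y]$. Take a countable
$N\prec M[y]$ containing $\lambda,w,y,b$ such that
$\sup(N\cap\kappa_n^+)\in S_n$ for all $n$. Let $\langle\eta_k:k<\omega\rangle$
list $N\cap\lambda$. By Lemma~\ref{lem:generates}(1) and elementarity, each member
of $N$ is definable in $M[y]$ from $\lambda,w,y$ and finitely many $\eta_k$. So we
can list the dense open subsets of $\Pp_0$ which belong to $N$ as
$\langle E_k:k<\omega\rangle$, with repetitions, in such a way that $E_k$ is
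definable from $\lambda,w,y,b,\eta_0,\dots,\eta_k$.

For $p\in\Pp_0$ and $\eta<\lambda$, define $p*\eta$ as follows. Let $m$ be least
with $\eta<\kappa_m$. Since $\kappa_m$ is a successor cardinal, Ulam's theorem
shows that for each $t\in\Lev_m(p)$, the set $\Succ_p(t)$ splits into a
$\kappa_m$-sequence of disjoint $I(t)$-positive pieces. Take the least such
sequence, and shrink $\Succ_p(t)$ to its $\eta$-th piece. The resulting condition
is $p*\eta$.

For $t\in\cT$, let $\Sigma_t$ be the least winning strategy for the second player
in the game of length $\omega$ on $I(t)^+$. Define
$p_0\supseteq q_0\supseteq p_1\supseteq q_1\supseteq\cdots$ in $\Pp_0$ by:
\begin{itemize}
\item $p_0=\cT$;
\item $q_k$ is the least member of $E_k$ contained in $p_k*\eta_k$;
\item $p_{k+1}$ is the subtree of $q_k$ in which every node $t$ has the successor
set $\Sigma_t(\Succ_{q_0}(t),\dots,\Succ_{q_k}(t))$.
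\end{itemize}
Each $p_k$ is definable in $M[y]$ from $\lambda,w,y,b,\eta_0,\dots,\eta_{k-1}$, and
all these trees belong to $N$. If $t$ lies in every $p_k$, then its successor sets
form a play according to $\Sigma_t$, so they have a nonempty intersection. Hence
there is a branch $c$ through all the $p_k$. Let $G$ be the set of conditions in
$\Pp$ which have $c$ as a branch.

\begin{claim}
$G$ is $\Pp$-generic over $M[y]$.
\end{claim}
\begin{proof}
Let $D\in M[y]$ be dense open. By Lemma~\ref{lem:generates}(1), for some $n$ the
set $D$ is definable from $\lambda,w,y$ and one ordinal below $\kappa_n$. Letting
this ordinal vary, we obtain a sequence $\langle D_\xi:\xi<\kappa_n\rangle\in N$ of
dense open sets in which $D$ occurs. By Lemma~\ref{lem:dense}, there are $k$ and
$\ell$ such that $q_k[c\restr\ell]\in D$. So $G$ meets $D$.

Given $p,p'\in G$, consider the conditions which are contained in $p\cap p'$ or
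whose stem is not in $p\cap p'$. They form a dense open set, and a member of $G$ in
this set extends both $p$ and $p'$. Thus $G$ is a filter.
\end{proof}

Set $x=y\oplus\ran(c)$. Then $M[x]=M[y][G]$, and $y<x$ since $\Pp$ is atomless. If
$y<z\leq x$, then $c\in M[z]$ by Lemma~\ref{lem:GG}(3), and so $z\equiv x$. Thus $x$
is a minimal cover of $y$.

\begin{claim}
If $b\in K_{\kappa_n}(x)$, then $\delta_n(x)=\sup(N\cap\kappa_n^+)$.
\end{claim}
\begin{proof}
The hull $K_{\kappa_n}(x)$ contains $y$ and $c$. Suppose it contains
$\eta_0,\dots,\eta_{k-1}$. As $M[y]$ is definable in $M[x]$, it contains $p_k$. For
the appropriate $m$, the ordinal $\eta_k$ is the index of the piece of
$\Succ_{p_k}(c\restr m)$ which contains $c(m)$. So the hull contains $\eta_k$ as
well. Hence $N\cap\lambda\subseteq K_{\kappa_n}(x)$, and
$\delta_n(x)\geq\sup(N\cap\kappa_n^+)$.

Conversely, suppose $\beta<\kappa_n^+$ is defined in $M[x]$ by a formula $\varphi$,
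from $\lambda,w,x$ and an ordinal below $\kappa_n$. For $\xi<\kappa_n$, let
$\dot\beta_\xi$ be the canonical name for the least ordinal below $\kappa_n^+$
satisfying $\varphi$ with the ordinal parameter $\xi$, or for $0$ if there is none.
This sequence of names belongs to $N$. By Lemma~\ref{lem:dense}, there is $k$ such
that $q_k[t]$ decides $\dot\beta_\xi$ for all $t\in\Lev_{n+1}(q_k)$ and
$\xi<\kappa_n$. The set of decided values belongs to $N$, has size at most
$\kappa_n$, and contains $\beta$. Therefore $\beta<\sup(N\cap\kappa_n^+)$.
\end{proof}

Since $b\in K_{\kappa_n}(x)$ for all large $n$, the theorem follows.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main2}}

For each $n$, choose disjoint stationary sets $S^0_n,S^1_n\subseteq\kappa_n^+$ of
ordinals of cofinality $\omega$, and set
\[
 \cA=\{x\subseteq\lambda:\delta_n(x)\in S^0_n
        \text{ for all sufficiently large }n\}.
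\]
Then $\cA$ is a union of degrees and belongs to $L(\pow(\lambda))$. Let $y\geq b$.
Theorem~\ref{thm:cover}, applied to the sets $S^0_n$, gives a minimal cover of $y$
in $\cA$. Applied to the sets $S^1_n$, it gives a minimal cover of $y$ outside
$\cA$. \qed

\end{document}
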